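\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\kk}{\mathsf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dv}{div}

\title{The Magnetohydrodynamic-$\alpha$ Model with Weak or No Resistivity:\\
Global Regularity and Finite-Time Blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linshiz and Titi proved that the three-dimensional MHD-$\alpha$ model
with Laplacian magnetic diffusion is globally well-posed. We ask how
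much of this diffusion is needed. We prove global existence and
uniqueness of strong solutions for all data when the magnetic diffusion
has symbol $|k|/g(|k|)$ with $\sum_j g(2^j)^{-1/2}=\infty$. This allows
$g=\log^2$, where the earlier condition allowed $g=\log$. The same
criterion covers the supercritical symbol $|k|^{1-\eps}$ for data of size
up to $c/\eps$. We then show that the diffusion cannot simply be removed.
The non-resistive model is locally well-posed for magnetic fields in
$L^p$, $p>3$, and for some $p>3$ we construct an unforced solution in this
class that blows up in finite time.
\end{abstract}

\textbf{Keywords:} magnetohydrodynamic-$\alpha$ model; supercritical
diffusion; non-resistive MHD; finite-time blow-up.

\textbf{Mathematics Subject Classification:} 35B44, 35Q35, 76D03, 76W05.

\section{Introduction}

We study, in a three-dimensional periodic box, the system
\begin{align}\label{mhd}
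\begin{split}
&\partial_tv+(u\cdot\nabla)v+\sum_{j=1}^3v_j\nabla u_j-\nu\Delta v+\nabla\pi=(B\cdot\nabla)B,\\
&\partial_tB+(u\cdot\nabla)B-(B\cdot\nabla)u+\eta\LL B=0,\\
&v=(1-\alpha^2\Delta)u,\qquad \nabla\cdot u=\nabla\cdot B=0,
\end{split}
\end{align}
with initial data $u^{in},B^{in}$. Here $u$ is the filtered velocity, $B$
the magnetic field and $\pi$ a pressure. The constants $\nu,\alpha$ are
positive, $\eta\ge0$, and $\LL$ is a positive Fourier multiplier.

For $\LL=-\Delta$ and $\eta>0$ this is the MHD-$\alpha$ model of Linshiz and
Titi \cite{LT}. Their main theorem gives a unique global solution for
$u^{in}\in H^1$, $B^{in}\in L^2$, which is regular for positive times. The
model was designed to regularize the MHD equations without extra
dissipation. It is therefore natural to ask how weak $\LL$ may be, and
above all whether one may take $\eta=0$.

In two dimensions one may, by Fan and Ozawa \cite{FO}. In three dimensions
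the results known to us stop at, or logarithmically near, a scaling
threshold. Write $\Lambda=(-\Delta)^{1/2}$. With viscosity $\Lambda^{2a}$ and
magnetic diffusion $\Lambda^{2b}$, global regularity was proved for $a=b=3/4$
by Zhao and Zhu \cite{ZZ}, and for $a+b\ge3/2$, $3/4\le a<3/2$ by Ye and Xu
\cite{YX}. For $a=3/2$ and $\eta=0$ see \cite{Y16}, and for a survey see
\cite{Ye}. With the ordinary viscosity of \eqref{mhd}, the critical operator
is thus $\LL=\Lambda$. Following Tao \cite{Tao}, Yamazaki \cite{Y12} weakened
the operators by logarithms (see also the account in \cite{RP}). For
\eqref{mhd} his condition reads
\begin{equation}\label{old}
\LL=\frac{\Lambda}{g(\Lambda)},\qquad\int_1^\infty\frac{dr}{r\,g(r)}=\infty .
\end{equation}

Our first result, Theorem \ref{thm:global}, replaces \eqref{old} by
\begin{equation}\label{new}
\int_1^\infty\frac{dr}{r\sqrt{g(r)}}=\infty .
\end{equation}
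In fact the corresponding dyadic sum need only exceed a fixed multiple of
a norm of the data. So $\LL=\Lambda^{1-\eps}$ is allowed for data of size up
to $c/\eps$. The proof uses a recursive inequality for the energy and
dissipation above a given frequency. This idea is due to Barbato, Morandin
and Romito \cite{BMR}, who used it for the hyperdissipative Navier--Stokes
and Leray-$\alpha$ equations. For the former, a data-dependent range of
supercritical exponents was found in \cite{CH}.

Our second result, Theorem \ref{thm:blow}, concerns $\eta=0$. The problem is
then locally well-posed for $B^{in}\in L^p$, $p>3$, with a velocity that is
$C^1$ in space. We prove that it is not globally well-posed. For every
$\nu,\alpha>0$ there are $p>3$ and a solution in this class with
\[
|\nabla u(0,t)|\ge\frac c{1-t},\qquad\|B(t)\|_{L^3}\ge\frac c{\sqrt{1-t}} .
\]
There is no force and no boundary. We know of no earlier blow-up result for
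\eqref{mhd}. The initial field is unbounded at one point and $p$ is close
to $3$; the case of smooth data is not decided here.

The field consists of infinitely many pieces with disjoint supports that
accumulate at a point, each prescribed near the time at which it acts. We
take this architecture from the work of C\'ordoba, Mart\'inez-Zoroa and
Zheng on the Euler equations \cite{CMZ}. From Elgindi \cite{E} we take the
principle that, when many scales contribute comparably, each scale sees
only the linear part of the flow of the larger ones. The amplification
mechanism has to be different, because of a sign obstruction. A field that
has been amplified by a linear flow is nearly tangent to a plane, and by
\eqref{k} below the flow induced by such a field can only shrink areas in
that plane. We show that it can nevertheless induce a prescribed
area-preserving strain in the plane. A weak second group of pieces tilts the
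plane of the smaller scales, after which this strain increases their area.
A third group distributes the gain between the two directions of the plane.

Section 2 fixes the notation and computes the velocity gradient induced by a
magnetic stress. Section 3 proves global regularity, and Section 4 constructs
the blow-up. Section 5 lists what remains open.

\section{Functional Setting and Preliminaries}

Let $\Omega=(\R/2\pi\mathbb Z)^3$, and let $|x|$ be the distance from
$x\in\Omega$ to the origin. Velocities and magnetic fields are divergence free
with zero mean. We write $\|f\|_s=\|\Lambda^sf\|_{L^2}$,
$(\nabla u)_{ik}=\partial_ku_i$, and $\PP$ for the Leray projection. Matrices
carry the operator norm. The product rule gives
\begin{equation}\label{T}
\PP\Big[(u\cdot\nabla)v+\sum_jv_j\nabla u_j\Big]
=\PP\big[(1-\alpha^2\Delta)(u\cdot\nabla u)+\alpha^2\dv\mathcal T\big],
\quad
\mathcal T=\nabla u\nabla u^T+\nabla u\nabla u-\nabla u^T\nabla u .
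\end{equation}
Put $S(t)=e^{\nu t\Delta}(1-\alpha^2\Delta)^{-1}\PP\dv$ and
$\cS\sigma(t)=\int_0^tS(t-s)\sigma(s)\,ds$. The velocity equation becomes
\begin{equation}\label{mild}
u=e^{\nu t\Delta}u^{in}+\cQ(u)+\cS(B\otimes B),\qquad
\cQ(u)=-\int_0^te^{\nu(t-s)\Delta}\PP(u\cdot\nabla u)\,ds-\alpha^2\cS\mathcal T .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\Gamma(x,t)$ be the convolution kernel of $\nabla S(t)$.
\begin{enumerate}
\item For $0<t\le2$ and $l=0,1$ we have
$|\nabla^l\Gamma(x,t)|\le C(|x|^2+t)^{-(3+l)/2}$. Hence, for
$1\le a\le b\le\infty$, with $a<b$ if $l=0$,
\begin{equation}\label{smooth}
\|\nabla^{1+l}S(t)\sigma\|_{L^b}\le Ct^{-\frac l2-\frac32(\frac1a-\frac1b)}\|\sigma\|_{L^a}.
\end{equation}
\item As $r\to0$, $r^3\Gamma(rx,r^2t)$ converges locally uniformly on
$\R^3\times(0,\infty)$ to a kernel $\Gamma_0$, and
$\int_0^\infty\Gamma_0(x,t)[b\otimes b]\,dt=\kappa_0\,\kk(x,b)$ for $x\ne0$.
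Here $\kappa_0=(32\pi\nu\alpha^2)^{-1}$ and
\begin{equation}\label{k}
\kk(x,b)=\frac{-4\,b\otimes b'+2\,b'\otimes b'+|b'|^2\Pi_x}{|x|},\qquad b'=\Pi_xb,
\end{equation}
where $\Pi_x$ is the orthogonal projection onto $x^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol of $\nabla S(t)$ is
$\sigma\mapsto-e^{-\nu t|k|^2}(\Pi_k\sigma k)\otimes k/(1+\alpha^2|k|^2)$. A dyadic
decomposition and Poisson summation bound $|\nabla^l\Gamma|$ by
$C\sum_{i\ge0}2^{(3+l)i}e^{-c4^it}(1+2^i|x|)^{-10}$. With Young's inequality this
gives the first part.

The Fourier series of $r^3\Gamma(rx,r^2t)$ is a Riemann sum. Its limit
$\Gamma_0$ has symbol
$-\alpha^{-2}e^{-\nu t|\xi|^2}(\Pi_\xi\sigma\xi)\otimes\xi/|\xi|^2$, whose time integral
is even and homogeneous of degree $-2$. The inverse Fourier transform of such a
symbol is $(4\pi|x|)^{-1}$ times its mean over the unit circle of $x^\perp$.
On that circle $(b\cdot\xi)\,b\otimes\xi$ has mean $\frac12b\otimes b'$, and
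$(b\cdot\xi)^2\xi\otimes\xi$ has mean $\frac18(|b'|^2\Pi_x+2b'\otimes b')$.
\end{proof}

Note that $\kk$ is even in $x$, covariant under orthogonal maps, and bounded
by $7|b|^2/|x|$.

\begin{definition}
For $\eta>0$, a \emph{weak solution} on $[0,T]$ is a distributional solution with
$u\in L^\infty H^1\cap L^2H^2$, $B\in L^\infty L^2$ and $\LL^{1/2}B\in L^2L^2$. It is
\emph{strong} if $u\in L^\infty H^2\cap L^2H^3$, $B\in L^\infty H^1$ and
$\LL^{1/2}B\in L^2H^1$.

For $\eta=0$, fix exponents with
\begin{equation}\label{pq}
3<p\le6,\qquad\frac2p-\frac13<\frac1q<\frac13 .
\end{equation}
A \emph{regular solution} with $u^{in}\in W^{2,q}$, $B^{in}\in L^p$ is a solution
$u\in C([0,T];W^{2,q})\subset C([0,T];C^1)$ of \eqref{mild}, in which $B$ is the
solution of the induction equation given by Cauchy's formula
$B(X(a,t),t)=\nabla X(a,t)B^{in}(a)$. Here $X$ is the flow of $u$.
\end{definition}

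\section{Global existence and uniqueness with supercritical diffusion}

\begin{theorem}\label{thm:global}
Let $\eta>0$ and $\LL=\Lambda/g(\Lambda)$, where $g:[1,\infty)\to[1,\infty)$ is
nondecreasing and $g(r)\le C_g(r/s)^{1/10}g(s)$ for $r\ge s$. There is a constant
$\bar C=\bar C(\nu,\eta,\alpha,C_g)$ with the following property. If
$u^{in}\in H^2$, $B^{in}\in H^1$ and
\begin{equation}\label{crit}
\sum_{j\ge1}g(2^j)^{-1/2}>\bar CM,\qquad M=\|u^{in}\|_{5/4}+\|B^{in}\|_{1/4},
\end{equation}
then \eqref{mhd} has a unique strong solution on $[0,T]$ for every $T$.

If the series diverges, this holds for all such data. In that case, for all
$u^{in}\in H^1$, $B^{in}\in L^2$ there is a global weak solution which is strong on
every $[t_0,T]$ with $t_0>0$.
\end{theorem}

The series diverges exactly when \eqref{new} holds, for instance for
$g(r)=\log^2(e+r)$. For $g(r)=r^\eps$ with $0<\eps\le1/10$ it is at least $2/\eps$.

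We work with the Galerkin approximations on Fourier balls, which we still
call $u,B$. They are global, by the energy equality. Constants do not depend
on the order of approximation. We may assume $M>0$.

\subsection{Estimate of the energy flux}

In this section $u_i,B_i$ denote the parts with $2^i\le|k|<2^{i+1}$, and
$u_{\ge j},B_{\ge j}$ the parts with $|k|\ge2^j$. Set $g_j=g(2^j)$ and
\begin{gather*}
d_i=\|u_i\|_2+\|\LL^{1/2}B_i\|_0,\qquad D_i=\int_0^\infty d_i^2\,dt,\qquad
y_j=\sup_t\big(\|u_{\ge j}\|_1+\|B_{\ge j}\|_0\big),\\
\tilde d_j=\sum_i2^{-|i-j|/4}d_i,\qquad\tilde D_j=\sum_i2^{-|i-j|/4}D_i,\qquad
\tilde y_j=\sum_{i\le j}2^{-(j-i)/4}y_i .
\end{gather*}
Let $R_j=\sum_{i\ge j}D_i$ and $F_j=y_j^2+R_j$. The sequence $F_j$ is nonincreasing.

\begin{lemma}\label{lem:flux}
There is $C_1$ such that $F_0\le C_1M^2$ and, for $j\ge1$,
\[
F_j\le C_12^{-j/2}M^2+C_1g_j^{1/2}\tilde y_j\tilde D_j .
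\]
\end{lemma}

\begin{proof}
The first bound follows from the energy equality. Fix $j\ge1$. Let
$W=(B,u,\nabla u)$ and $[f]=\|\min(1,2^{-j}\Lambda)^{5/4}f\|_0$. Summation over
the shells gives
\[
[\nabla u]\lesssim2^{-j}\tilde d_j,\qquad[W]\lesssim2^{-j/2}g_j^{1/2}\tilde d_j,\qquad
[W]\lesssim\tilde y_j .
\]
Therefore
\begin{equation}\label{cubic}
2^{3j/2}[\nabla u][W]^2\lesssim g_j^{1/2}\tilde y_j\tilde d_j^{\,2}.
\end{equation}

For $\kappa\in[2^{j-1},2^j]$ split $f=f^<+f^>$ into the modes $|k|<\kappa$ and
$|k|\ge\kappa$. Test the equations with $u^>$ and $B^>$, using \eqref{T}. The Lorentz
and stretching terms add up to
\[
\int(B\cdot\nabla u^<)\cdot B^>-\int(B\cdot\nabla u^>)\cdot B^< .
\]
Hence every nonlinear term is of one of the following three types.

(a) \emph{The integral of a product of components of $\nabla u$, $W$, $W$, with at
least one low and one high factor.} We have
$\|f^<\|_{L^\infty}\lesssim2^{3j/2}[f]$. The product law
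$H^{5/4}\cdot H^{5/4}\subset H^1$ gives
$|\int f_1^<f_2^<f_3^>|\lesssim2^{-j}\|f_1^<\|_{5/4}\|f_2^<\|_{5/4}\|f_3^>\|_0$. So these
terms are bounded by the left side of \eqref{cubic}.

(b) \emph{A cubic form in $\nabla u^>$.} It is at most
$C\|u^>\|_1\|u^>\|_{7/4}^2\lesssim2^{-j/2}\tilde y_j\tilde d_j^{\,2}$.

(c) \emph{A transport term $\int(u\cdot\nabla f)f^>=\int(u\cdot\nabla f^<)f^>$, with $f$ a
component of $W$.} Write $u=u'+u''$, where $u'$ contains the modes $|k|<2^{j-2}$.
The part with $u''$ is at most $\|u''\|_0\|\nabla f^<\|_{L^\infty}\|f^>\|_0$, which is
bounded by \eqref{cubic}. The average over $\kappa$ of the part with $u'$ is
\[
\int(u'\cdot\nabla f)\,\theta(\Lambda)f=\frac12\int f\,[\theta(\Lambda),u'\cdot\nabla]f,
\]
where $\theta$ is $0$ below $2^{j-1}$, $1$ above $2^j$, and linear in between. Only
modes of $f$ with $|k|\sim2^j$ occur in the commutator, and
$|\theta(|k+l|)-\theta(|k|)|\le2^{1-j}|l|$. So it is bounded by
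$C[W]^2\sum_l|l||\widehat{u'}(l)|\lesssim2^{3j/2}[\nabla u][W]^2$.

Now average the energy identities over $\kappa$ and integrate in time. The averaged
energy and dissipation dominate those of the modes $|k|\ge2^j$, and
$\int\tilde d_j^{\,2}dt\lesssim\tilde D_j$.
\end{proof}

\subsection{$L^2H^{41/20}$-Estimate of $u$}

Define $Z_0=2C_1M^2$ and $Z_j=\max(F_j,2^{-1/8}Z_{j-1})$. Then
$2^{-1/8}Z_{j-1}\le Z_j\le Z_{j-1}$. Consequently $\tilde y_j\lesssim Z_j^{1/2}$,
$\tilde D_j\lesssim Z_j$, and
\begin{equation}\label{sumD}
\sum_j\frac{\tilde D_j}{Z_j^{1/2}}\lesssim\sum_i\frac{D_i}{Z_i^{1/2}}
\le\sum_{D_i>0}\frac{R_i-R_{i+1}}{R_i^{1/2}}\le2R_0^{1/2}\lesssim M .
\end{equation}
Call $j\ge1$ \emph{active} if $Z_j=F_j$. The first term in Lemma \ref{lem:flux} is at
most $Z_j/2$. Hence an active $j$ satisfies
\begin{equation}\label{active}
g_j^{-1/2}\lesssim\tilde D_jZ_j^{-1/2}\lesssim Z_j^{1/2}.
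\end{equation}
Let $J$ be active and let $j<J$ be inactive. If $i$ is the first active index
after $j$, then $Z_i\le2^{-(i-1-j)/8}Z_j$ and $g_i\le C_g2^{(i-j)/10}g_j$. Thus
$g_jZ_j\gtrsim g_iZ_i\gtrsim1$, and so
\[
g_j^{-1/2}\lesssim Z_j^{1/2}\lesssim Z_{j-1}^{1/2}-Z_j^{1/2}.
\]
Sum this over the inactive $j\le J$, and \eqref{active} over the active ones. By
\eqref{sumD} we obtain $\sum_{j=1}^Jg_j^{-1/2}\le\bar CM$, which defines $\bar C$.

Under \eqref{crit}, no index is therefore active beyond some $J_0$ that depends only on
$g$ and an upper bound for $\bar CM$. So $D_j\le Z_j\le2^{-(j-J_0)/8}Z_0$, and
\begin{equation}\label{sub}
\int_0^\infty\|u\|_{41/20}^2\,dt\lesssim\sum_j2^{j/10}D_j\le C .
\end{equation}

\subsection{$H^2$-Estimate of $u$, $H^1$-Estimate of $B$}

We have $\LL\ge c\Lambda^{9/10}$. By the H\"older and Sobolev inequalities,
\[
\int\big(|\nabla u||\nabla B|^2+|B||\nabla^2u||\nabla B|\big)
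\lesssim\|u\|_{41/20}\|B\|_1\|B\|_{29/20}.
\]
Testing the induction equation with $-\Delta B$, and the velocity equation with $v$,
we get
\begin{align}
\frac d{dt}\|B\|_1^2+\eta\|\LL^{1/2}B\|_1^2&\le C\|u\|_{41/20}^2\|B\|_1^2,\label{B1}\\
\frac d{dt}\|v\|_0^2+\nu\|v\|_1^2&\le C\|u\|_2^2\|v\|_0^2+C\|B\|_1^4.\label{v0}
\end{align}
By \eqref{sub} and Gronwall's inequality, the approximations are bounded in the class
of strong solutions.

\subsection{Existence and uniqueness}

The energy bounds control the time derivatives in a negative Sobolev space. By Aubin's
lemma a subsequence converges strongly in $L^2H^1\times L^2L^2$. In view of \eqref{T},
this suffices to pass to the limit.

For two strong solutions $(u,B)$ and $(\bar u,\bar B)$ with difference
$(\delta u,\delta B)$, the energy cancellations give, as in \cite[Section 3.5]{LT},
\begin{multline*}
\frac12\frac d{dt}\big(\|\delta u\|_0^2+\alpha^2\|\delta u\|_1^2+\|\delta B\|_0^2\big)
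+\nu\alpha^2\|\delta u\|_2^2\\
\lesssim\big(\|\bar u\|_2\|\delta u\|_1+\|B\|_1\|\delta B\|_0\big)\|\delta u\|_2
+\|u\|_3\|\delta B\|_0^2 .
\end{multline*}
Uniqueness follows from the inequalities of Young and Gronwall.

Finally, let the series diverge and let the data be in $H^1\times L^2$. By the energy
equality, each approximation satisfies $\|u\|_{5/4}+\|B\|_{1/4}\le C(t_0)$ at some time
in $(0,t_0/3)$. So \eqref{sub} holds uniformly on $[t_0/3,\infty)$. By interpolation with
the energy, the dissipation in \eqref{B1} is at least $c(\|B\|_1^2)^{29/20}$. This
superlinear damping bounds $\|B\|_1$ uniformly for $t\ge2t_0/3$. We then apply \eqref{v0}
from a time in $(2t_0/3,t_0)$ at which $\|v\|_0\le C(t_0)$. This proves Theorem
\ref{thm:global}.\qed

\section{Finite-time blow-up without resistivity}

\begin{theorem}\label{thm:blow}
Let $\nu,\alpha>0$ and $\eta=0$.
\begin{enumerate}
\item For $p,q$ as in \eqref{pq} and all $u^{in}\in W^{2,q}$, $B^{in}\in L^p$, there is a
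unique regular solution on a time interval that depends only on the norms of the data.
\item There are $p,q$ as in \eqref{pq} and data $u^{in}\in W^{2,q}$,
$B^{in}\in L^p\cap C(\Omega\setminus\{0\})$ whose regular solution exists on $[0,1)$ and
satisfies, for some $c_*>0$ and all $t<1$,
\[
|\nabla u(0,t)|\ge c_*(1-t)^{-1},\qquad\|B(t)\|_{L^3}\ge c_*(1-t)^{-1/2}.
\]
\end{enumerate}
\end{theorem}

After proving the first part, we study a chain of linear flows (Subsections
\ref{ss:lin} and \ref{ss:chain}). We then produce each link of the chain by a magnetic
field (Subsection \ref{ss:real}), and embed the chain in \eqref{mhd} (Subsections
\ref{ss:fix}--\ref{ss:end}). The parameters are chosen in this order: $c$ small, $K$
large, $\eps$ small, $C_*$ large, $N$ large, $p-3$ small. Constants $C_K$ may depend on
$\nu,\alpha,c,K$, but not on the later parameters or on the indices $n,j$. The notation
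of Section 3 is no longer in force.

\subsection{Local existence and uniqueness}

Consider the right side of \eqref{mild} as a map on a large ball of divergence free
fields in $L^\infty(0,T;W^{2,q})$. This ball is complete in the norm of
$L^\infty W^{1,q}$. For small $T$, Cauchy's formula gives
$\|B\|_{L^p}\le2\|B^{in}\|_{L^p}$. By \eqref{pq},
$a:=\frac12+\frac32(\frac2p-\frac1q)<1$. By \eqref{smooth}, the terms $\cS(B\otimes B)$
and $\cQ(u)$ are $O(T^{1-a})$ and $O(T^{1/2})$ in $W^{2,q}$. So the ball is preserved.
Moreover $\cQ$ has Lipschitz constant $O(T^{1/2})$ in $L^\infty W^{1,q}$.

To compare the magnetic terms of $u$ and $u+\delta u$ we may, by mollification, assume
that all fields are smooth. Let $X$ be the flow of $u^\theta=u+\theta\,\delta u$, and let
$\sigma=B\otimes B$ be the corresponding stress. Then $Y=\partial_\theta X\circ X^{-1}$
vanishes at $t=0$, and
\[
\partial_tY+u^\theta\cdot\nabla Y=Y\cdot\nabla u^\theta+\delta u,\qquad
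\partial_\theta\sigma=-\sum_l\partial_l(Y_l\sigma)+\nabla Y\sigma+\sigma\nabla Y^T .
\]
Since $W^{1,q}\subset L^\infty$, the first equation gives
$\|Y\|_{W^{1,q}}\lesssim T\|\delta u\|_{L^\infty W^{1,q}}$. In the second,
$Y_l\sigma\in L^{p/2}$ and $\nabla Y\sigma\in L^r$ with $1/r=2/p+1/q<1$. By
\eqref{smooth},
\[
\|\nabla S(t)\partial_\theta\sigma\|_{L^q}\lesssim(t^{-a}+t^{-3/p})\|Y\|_{W^{1,q}}\|B\|_{L^p}^2 .
\]
Hence the map is a contraction for small $T$. The fixed point is continuous in $W^{2,q}$
by \eqref{mild}. This proves the first part.

\subsection{Linear flows}\label{ss:lin}

For $n\ge0$ and $0\le t\le1$ put $T_n=e^{-n}$, $t_n=1-T_n$, $\tau=-\log(1-t)$, and
\[
\rho_n=\frac1{1-t+T_n},\qquad\vt_n=T_n\rho_n,\qquad\omega_n=\vt_n'=\frac{\vt_n^2}{T_n}.
\]
Thus $\rho_n=(\log\vt_n)'$, and $\vt_n$ lies between $\frac12\min(1,e^{\tau-n})$ and
$\min(1,e^{\tau-n})$. Let $h$ be the tent function of height $4$ supported in
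$[\frac12,1]$. Define
\[
h_n=\frac{h(\tau-n)}{1-t},\qquad\chi_n=e^n\min\{1,(\tau-n)_+\},\qquad
z(s,t)=K\int_s^t\sum_mh_m .
\]
Then $h_n$ is supported in $[t_n,t_{n+1}]$, $\int h_n\,dt=1$, and
\begin{equation}\label{weights}
\sum_{m\le n}h_m\le16\rho_n,\qquad\sum_{m\le n}(\chi_m+\omega_m)\lesssim\rho_n
\lesssim1+\sum_{m<n}\chi_m .
\end{equation}

A \emph{history} is a continuous function $A$ on $[0,1]$ whose values are traceless
matrices commuting with the reflection $x_2\mapsto-x_2$. Let $F(t,s)$ be the propagator
of $x'=Ax$. It preserves $\R e_2$ and $e_2^\perp$. We attach to $A$ the quantities
\begin{gather*}
\lambda_i=|F(t,0)e_i|\ \ (i=1,2),\qquad f=\lambda_1^{-1}F(t,0)e_1,\qquad f^\perp=f\times e_2,\\
\zeta=F(t,0)^{-T}e_3=\lambda_1\lambda_2f^\perp,\qquad Z=e_2\otimes e_2-f\otimes f .
\end{gather*}
For a solution of $x'=Ax$, the product $\zeta\cdot x$ is constant, and
\begin{equation}\label{frame}
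(x\cdot f)'=\frac{\lambda_1'}{\lambda_1}\,x\cdot f+(f\cdot Af^\perp+f^\perp\cdot Af)\,x\cdot f^\perp,
\qquad\frac{\lambda_1'}{\lambda_1}=f\cdot Af .
\end{equation}

Let $\cA_n$ be the set of histories such that
\begin{itemize}
\item[(A1)] $|A|\le25K\rho_n$;
\item[(A2)] $\lambda_i(t_{m+1})\ge e^{K/3}\lambda_i(t_m)$ and $|F(t_{m+1},t_m)|\le e^{3K/5}$,
for $m<n$ and $i=1,2$;
\item[(A3)] $(\log(\lambda_2/\lambda_1))'\ge c_1\rho_n$.
\end{itemize}
The constant $c_1=c_1(c,\nu)>0$ is fixed in Proposition \ref{prop:chain}. From (A1) and
(A2) we get, for $s\le t$,
\begin{equation}\label{growth}
\frac{\lambda_i(s)}{\lambda_i(t)}\le C_K\Big(\frac{\vt_n(s)}{\vt_n(t)}\Big)^{K/3},\qquad
|F(t,s)|\le C_K\Big(\frac{\vt_n(t)}{\vt_n(s)}\Big)^{3K/5}.
\end{equation}

\begin{lemma}\label{lem:pert}
Let $A$ satisfy (A1) and (A2), let $t'\le1$, and put
$W(s)=\sup_{s\le t\le t'}|F(s,t)||\zeta(s)|/|\zeta(t)|$. Then $1\le W\le C_K$. If $E$ is an
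integrable matrix function and $\xi'=-(A+E)^T\xi$, $\xi(0)=e_3$, then
\[
|\xi(t)-\zeta(t)|\le(e^{I(t)}-1)|\zeta(t)|,\qquad I(t)=\int_0^tW|E|\,ds,\quad t\le t'.
\]
If $A+E$ is a history and $I(t)\le1/4$, then its $f$, $\log\lambda_1$, $\log\lambda_2$ at
time $t$ differ from those of $A$ by at most an absolute multiple of $I(t)$.
\end{lemma}

\begin{proof}
Let $s\le t$. By \eqref{growth}, $|F(s,t)f(t)|$, $|F(s,t)e_2|$ and $|\zeta(s)|/|\zeta(t)|$
are at most $C_K$. The vector $F(s,t)f^\perp(t)$ has $f^\perp(s)$-component
$|\zeta(t)|/|\zeta(s)|$. By \eqref{frame}, its $f(s)$-component is at most
\[
\int_s^t\frac{\lambda_1(s)}{\lambda_1(r)}\,2|A(r)|\frac{|\zeta(t)|}{|\zeta(r)|}\,dr
\le C_K\frac{|\zeta(t)|}{|\zeta(s)|}\int_s^t\Big(\frac{\vt_n(s)}{\vt_n(r)}\Big)^K\rho_n(r)\,dr
\le C_K\frac{|\zeta(t)|}{|\zeta(s)|}.
\]
So $W\le C_K$. By Duhamel's formula, $d=|\xi-\zeta|/|\zeta|$ satisfies
$d(t)\le\int_0^tW|E|(1+d)$, and Gronwall's inequality applies. The last statement
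follows from $\zeta=\lambda_1\lambda_2f^\perp$ and $\log\lambda_2=\int_0^tA_{22}$.
\end{proof}

\subsection{The amplification mechanism}\label{ss:chain}

Given a history and an index $n$, let $R$ be the rotation with columns
$f(t_n),e_2,f^\perp(t_n)$, and let $\Phi(t)=F(t,t_n)R$. Put $\delta=e^{-K/10}$ and
$x_*=e_1-e_3$. We define three \emph{targets}:
\begin{equation}\label{targets}
(Kh_n+c\chi_n)Z,\qquad\frac\delta{T_n}\kk(\Phi x_*,\Phi e_1),\qquad-\frac K2h_nZ .
\end{equation}
An integer $j\ge0$ belongs to the \emph{generation} $n(j)=\lfloor j/3N\rfloor$. Each
generation consists of three consecutive \emph{groups} of $N$ indices. We let $G_j[A]$ be
the first, second or third target according to the group of $j$, with $n=n(j)$.

\begin{proposition}\label{prop:chain}
For small $c>0$ there is $c_1>0$ such that, for large $K$, small $\eps=\eps(K)$ and every
$N$, the following holds. Let $A_0=ce^{-2\nu t}(e_2\otimes e_2-e_1\otimes e_1)$, and let
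$A_1,\dots,A_j$ be histories with
\begin{equation}\label{link}
\big|N(A_{i+1}-A_i)-G_i[A_i]\big|\le\eps\,\omega_{n(i)}\quad\text{on }[0,1]
\end{equation}
for all $i<j$. Then $A_j\in\cA_{n(j)}$.
\end{proposition}

\begin{proof}
In this proof $C$ and $O(\cdot)$ are independent of $K$, and $o(\cdot)$ refers to
$K\to\infty$. We take $\eps$ so small that each quantity $C_K\eps$ below is at most
$\delta^2$. Let $Z_m^-$ and $Z_m^+$ be the matrices $Z$ of $A_{3Nm}$ and $A_{3Nm+2N}$, and
let $f_m^\mp$ be the corresponding vectors $f$.

We prove three statements by induction on $j$. In them $3Nn\le j\le3N(n+1)$, and
$\theta_n\ge\theta_n'$ are the fractions of the first and third groups of generation $n$
that precede $j$.
\begin{itemize}
\item[(a)] $A_j-A_{3Nn}=\theta_n(Kh_n+c\chi_n)Z_n^--\theta_n'\frac K2h_nZ_n^++O(\delta\omega_n)$.
\item[(b)] For $t\le t_n$, the values of $\log\lambda_1(t)$ for $A_j$ and $A_{3Nn}$ differ by at
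most $e^{\tau-n-1}$.
\item[(c)] If $j=3N(n+1)$, then $\lambda_1(s)\le C_0e^{-2z(s,t_{n+1})/5}\lambda_1(t_{n+1})$ for
$s\in[t_n,t_{n+1}]$, with an absolute constant $C_0\ge1$.
\end{itemize}

\emph{Step 1: consequences of (a)--(c).} Let $n=n(j)$. Summing (a) over the generations and
using \eqref{weights}, we get
\begin{equation}\label{form}
A_j=A_0+\sum_{m\le n}\Big[\theta_m(Kh_m+c\chi_m)Z_m^--\theta_m'\frac K2h_mZ_m^+\Big]+O(\delta\rho_n),
\end{equation}
where $\theta_m=\theta_m'=1$ for $m<n$. Since $e^{2/(e-1)}<4$, (b) and (c) give
\begin{equation}\label{lam}
\lambda_1(s)\le4C_0e^{-2z(s,t_{m+1})/5}\lambda_1(t_{m+1}),\qquad s\in[t_m,t_{m+1}],\ m<n .
\end{equation}

Condition (A1) follows from \eqref{form} and \eqref{weights}. For every unit vector
$f\perp e_2$, the numbers $e_2\cdot Z_m^\mp e_2-f\cdot Z_m^\mp f$ lie in $[1,2]$. As
$\theta_m'\le\theta_m$, the terms with $h_m$ contribute a nonnegative amount to
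$(\log(\lambda_2/\lambda_1))'$. So this derivative is at least
$ce^{-2\nu}+c\sum_{m<n}\chi_m-C\delta\rho_n$. This gives (A3) and fixes $c_1$.

On $[t_m,t_{m+1}]$ with $m<n$, the matrix $A_j$ is within $\rho_n\le\tau'$ of
\[
Kh_m\big(\tfrac12e_2\otimes e_2-f_m^-\otimes f_m^-+\tfrac12f_m^+\otimes f_m^+\big),
\]
whose eigenvalues lie in $[-Kh_m,Kh_m/2]$. For $s\le t\le t_n$, $z=z(s,t)$ and
$L=e^{\tau(t)-\tau(s)}$, it follows that
\begin{equation}\label{crude}
\frac{\lambda_2(s)}{\lambda_2(t)}\le Le^{-z/2},\quad|F(t,s)|\le Le^{z/2},\quad
|F(s,t)|\le Le^z,\quad\frac{|\zeta(s)|}{|\zeta(t)|}\le Le^{z/2}.
\end{equation}
With \eqref{lam} this gives (A2) for large $K$. Thus (a)--(c) imply $A_j\in\cA_n$. It
remains to carry (a)--(c) through a generation $n$.

\emph{Step 2: the first and third groups.} Let $j_0$ be the first index of the group. The
target is $PZ$, where the scalar $P$ vanishes for $t\le t_n$ and $|P|\le C_K\omega_n$. Put
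$\theta=(j-j_0)/N$ and $\hat A=A_{j_0}+\theta PZ[A_{j_0}]$. Since $Zf=-f$, the history
$\hat A$ has the same $f$ as $A_{j_0}$, and its $\lambda_1$ is that of $A_{j_0}$ times
$\exp(-\theta\int_0^tP)$. By Step 1 it satisfies (A1) and (A2). With
$d_i=\sup_t|f[A_i]-f[A_{j_0}]|$, \eqref{link} gives
\[
|A_j-\hat A|\le\Big(\eps+\frac{C_K}N\sum_{j_0\le i<j}d_i\Big)\omega_n .
\]
Lemma \ref{lem:pert} gives $d_j\le C_K\int_0^1|A_j-\hat A|$; this is trivial when the
integral is not small. By the discrete Gronwall inequality,
$|A_j-\hat A|\le C_K\eps\omega_n$. By the lemma again, $f$ and $\log\lambda_1$ for $A_j$ and
$\hat A$ differ by at most $C_K\eps\vt_n(t)\le\delta^2\vt_n(t)$. So these two groups respect
(a) and (b).

\emph{Step 3: the second group, for $t\le t_n$.} Let $\bar A=A_{3Nn+N}$ and
$D_j=A_j-\bar A$. Bars refer to $\bar A$. Put $\ell=n-\tau$ and $z=z(t,t_n)$. The ratio $z/K$
is a function of $\ell$ alone; it is positive for $\ell>0$ and at least $\ell-1$.

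For any history, conservation of $\zeta\cdot\Phi x_*$ gives
$|\Phi x_*|\ge|\zeta(t_n)|/|\zeta(t)|$. By \eqref{lam} and \eqref{crude}, for $i<j$ in the
group,
\[
|G_i[A_i]|\le\frac{7\delta}{T_n}\Big(\frac{\lambda_1(t)}{\lambda_1(t_n)}\Big)^3
\frac{\lambda_2(t)}{\lambda_2(t_n)}\le\frac\delta{T_n}C^{1+\ell}e^{-17z/10}.
\]
Hence $|D_j|\le\delta T_n^{-1}C^{1+\ell}e^{-17z/10}+\eps\omega_n=O(\delta\omega_n)$, as (a)
requires. Apply Lemma \ref{lem:pert} to $\bar A$ with $t'=t_n$. By \eqref{crude},
$W\le\min(C_K,e^{2\ell+3z/2})$. Since $|dt|=T_ne^\ell d\ell$, dominated convergence gives
\[
\int_0^tW|D_j|\le\delta\int_{\ell(t)}^\infty C^{1+\ell}e^{-z/5}d\ell+C_K\eps e^{-\ell(t)}
=o(\delta)\,e^{-\ell(t)}.
\]
Together with Step 2 this proves (b). It also shows that $R_j=\bar R+o(\delta)$.

\emph{Step 4: the second group, for $t\ge t_n$.} For large $K$ the constants in this step are
absolute. By \eqref{form} and Step 2, $\bar A=Kh_n\bar Z+O(c/T_n)$ on $[t_n,1]$. Therefore
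$\bar F(t,s)$ has norm at most $1+O(c)$ on $e_2^\perp$ for $t_n\le s\le t$. Also
\[
|\bar\Phi e_1|=(1+O(c))e^{-z(t_n,t)},\qquad
|\tilde\zeta|=1+O(c),\quad\text{where }\tilde\zeta=\bar\zeta/|\bar\zeta(t_n)|.
\]
In particular $|\bar\Phi x_*|\ge1-O(c)$.

We claim that $|D_i|\le57\delta/T_n$ throughout the group. If this holds for $i$, then
$\Phi_i=\bar\Phi+O(\delta)$ on $e_2^\perp$ by Duhamel's formula. So $|\Phi_ie_1|\le2$,
$|\Phi_ix_*|\ge\frac12$, and $|G_i[A_i]|\le56\delta/T_n$. Summing \eqref{link} gives the claim
for $i+1$. This completes the proof of (a).

Now let $j=3Nn+2N$ and $\beta=\Phi_je_1$. We have just seen that
\begin{equation}\label{up}
|\beta(t)|\le C\big(e^{-z(t_n,t)}+\delta\big).
\end{equation}
Moreover $(\tilde\zeta\cdot\beta)'=\tilde\zeta\cdot D_j\beta$, and
$\tilde\zeta\cdot\beta=o(\delta)$ at $t_n$ by Step 3. For $n\le\tau\le n+\frac12$ we have
$h_n=0$. There $\Phi_i=\bar R+O(c)$ for the whole group and $\tilde\zeta=\bar Re_3+O(c)$. So,
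by \eqref{k},
\[
\tilde\zeta\cdot D_j\beta=\frac\delta{T_n}\big(e_3\cdot\kk(x_*,e_1)e_1+O(c)\big)
=\frac\delta{T_n}\Big(\frac3{4\sqrt2}+O(c)\Big).
\]
By \eqref{up}, the interval $n+\frac12\le\tau\le n+1$ changes $\tilde\zeta\cdot\beta$ only by
$o(\delta)$. Hence $|\beta(t_{n+1})|\ge\delta/C$.

For $s\in[t_n,t_{n+1}]$ and $z=z(s,t_{n+1})\in[0,K]$, we conclude that
$\lambda_1(s)/\lambda_1(t_{n+1})\le C(1+e^{z-9K/10})$ for $A_j$. By Step 2, the third group
multiplies this ratio by $(1+O(\delta^2))e^{-z/2}$. Since
$e^{-z/2}(1+e^{z-9K/10})\le2e^{-2z/5}$, this proves (c).
\end{proof}

\subsection{Magnetic fields that produce the targets}\label{ss:real}

Call $\phi\in C_c^\infty(\{\frac12<|y|<1\})$ a \emph{profile} if it is invariant under
$y\mapsto-y$ and under $y_2\mapsto-y_2$. Its field is $b_\phi=\nabla\phi\times e_3$. For a
history $A$ and an index $n$ put
\[
M_\phi[A](t)=\frac1{T_n}\int\kk\big(\Phi(t)y,\Phi(t)b_\phi(y)\big)\,dy .
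\]
For $A\in\cA_n$ and $b\perp e_3$, (A1) and \eqref{growth} give
\begin{equation}\label{tail}
|\Phi b|\le C_K\vt_n^{K/3}|b|,\qquad|\kk(\Phi y,\Phi b)|\le C_K\vt_n^{K/15}|b|^2/|y| .
\end{equation}
We assume $K\ge45$.

\begin{lemma}\label{lem:real}
There is a bounded subset $\mathcal P$ of a finite-dimensional space of profiles, depending on
$K$ and $\eps$ but not on $N$, with the following property. For each $j$ there is a continuous
map $A\mapsto\phi_j[A]\in\mathcal P$, defined on all histories, such that for
$A\in\cA_{n(j)}$ and $\phi=\phi_j[A]$
\[
|M_\phi[A]-G_j[A]|\le\frac\eps2\,\omega_{n(j)},\qquad\|b_\phi\|_{L^3}\ge c(K,\eps)>0 .
\]
\end{lemma}

\begin{proof}
Errors are measured in the norm $\sup_t|\cdot|/\omega_n$. All approximations are uniform in $n$
and in $A\in\cA_n$. An \emph{atom} is a pair $(y,b)$ with $y\ne0$ and $b\perp e_3$. Its
\emph{response} is $T_n^{-1}\kk(\Phi y,\Phi b)$. The second target is the response of an atom.

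\emph{Step 1: the targets $PZ$.} Let $b=e_1+e^{-a}e_2$ with $a\in\R$, and
$\mu_i=\lambda_i/\lambda_i(t_n)$. In the basis $(f,e_2)$ we have
$\beta:=\Phi b=(\mu_1,e^{-a}\mu_2)$; put $\beta^\perp=(-\beta_2,\beta_1)$. Since
$|\Phi e_2|\le e^a|\beta|$, \eqref{k} gives, as $s\to0^+$,
\[
\kk\big(\Phi(b\pm se_2),s^{-1/2}\Phi b\big)
=\pm4\mu_1\mu_2\frac{\beta\otimes\beta^\perp}{|\beta|^3}+O_a(s|\beta|).
\]
By \eqref{tail} the remainder is negligible. Adding the mirror image of the atom under
$y_2\mapsto-y_2$ cancels the off-diagonal part and leaves
$\pm8\mu_1\mu_2\beta_1\beta_2|\beta|^{-3}Z$. This equals
\[
\pm8e^{a/2}(\mu_1\mu_2)^{1/2}\big(2\cosh(Y-a)\big)^{-3/2}Z,\qquad Y=\log(\mu_2/\mu_1).
\]
Both signs are available.

The translates of $\cosh^{-3/2}$ span a dense subspace of $C_0(\R)$, by Wiener's argument.
Indeed, the Fourier transform of $\cosh^{-3/2}$ is analytic and has isolated zeros at most, so a
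finite measure annihilating all translates is zero. Since $(\mu_1\mu_2)^{1/2}\le C_K\vt_n^2$,
finite symmetric families of atoms therefore approximate
$T_n^{-1}(\mu_1\mu_2)^{1/2}\gamma(Y)Z$ for any given $\gamma\in C_0(\R)$.

By (A3), $Y$ is increasing, with $Y(t_n)=0$ and $Y'\ge c_1/2T_n$ on $[t_n,1]$. So the target $PZ$
has this form, with $\gamma$ defined by $\gamma(Y(t))=T_nP(t)(\mu_1\mu_2)^{-1/2}$ and $\gamma=0$
on $(-\infty,0]$. Extend $\gamma$ linearly to reach $0$ at $Y(1)+1$, and by $0$ afterwards. By
(A1), these functions $\gamma$ have supports and Lipschitz constants bounded by $C_K$. They form
a precompact subset of $C_0(\R)$. Hence finitely many finite symmetric families of atoms suffice
to approximate all targets within $\eps/8$.

\emph{Step 2: from atoms to profiles.} The functions $(y,b)\mapsto\vt_n^{-2}\kk(\Phi y,\Phi b)$,
indexed by $n,A,t$, are bounded and equicontinuous on compact sets of atoms. For small $\vt_n$
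this follows from \eqref{tail}; otherwise $\Phi^{\pm1}$ are bounded, by (A1).

As $\kk(sy,\sqrt s\,b)=\kk(y,b)$, we may move the finitely many mirror pairs of atoms to distinct
spheres in $\{\frac12<|y|<1\}$. For an atom $(y_0,b_0)$ consider
\[
\phi(y)=L^{-1}r^{-3/2}\chi\Big(\frac{y-y_0}r\Big)\cos\big(L(e_3\times b_0)\cdot(y-y_0)\big),
\]
with $\chi$ a radial bump function. As $L\to\infty$ and then $r\to0$, the measure
$b_\phi\otimes b_\phi\,dy$ converges weakly to a fixed positive multiple of the point mass
$b_0\otimes b_0$ at $y_0$. We add the distinct images of $\phi$ under the two symmetries and
normalize. This is consistent because $\kk$ is even in $y$, and because for the atom of the second
target $\phi$ is already even in $y_2$. We obtain nonzero profiles $\phi^1,\dots,\phi^D$ with
disjoint supports, such that each target is within $\eps/4$ of some $M_{\phi^d}[A]$.

\emph{Step 3: a continuous choice.} For any history $A$, let $m_d$ be the positive part of
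$\eps/2-\sup_t|M_{\phi^d}[A]-G_j[A]|/\omega_n$. Put
\[
a_d=\frac{m_d}{\max(\eps/4,\sum_{d'}m_{d'})},\qquad\phi_j[A]=\sum_d\sqrt{a_d}\,\phi^d .
\]
This is continuous in $A$, and $M_{\phi_j[A]}=\sum_da_dM_{\phi^d}$. If $A\in\cA_n$, then
$\sum a_d=1$, and both assertions follow.
\end{proof}

\subsection{A truncated problem}\label{ss:fix}

The pieces of the field depend on the flow that they generate. We find them by a fixed point
argument with truncated stresses, and remove the truncation afterwards. From now on all velocities
and stresses are equivariant under $x\mapsto-x$ and $x_2\mapsto-x_2$. Thus a velocity vanishes at
the origin, and its gradient there is a history.

For $n=n(j)$ put
\[
r_j=N^{-8}e^{-20Kj},\qquad q_j(t)=\frac{C_*}N\vt_n\omega_n,\qquad
\Theta_j(x,t)=\frac{q_j(t)}{r_j^2}\Big(1+\frac{|x|}{r_j}\Big)^{-1/100}.
\]
Let $\tilde\cS\sigma(t)=\int_{-1}^tS(t-s)\sigma(s_+)\,ds$. It differs from $\cS\sigma$ by a solution
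of the heat equation. Suppose that $|\sigma|\le\Theta_j$, and that $\sigma(t)$ vanishes outside a
set of volume $5r_j^3$ for each $t$. Then $U=\tilde\cS\sigma$ satisfies
\begin{equation}\label{blob}
|\nabla U|\lesssim q_j\Big(1+\frac{|x|}{r_j}\Big)^{-1/100},\qquad|\nabla^2U|\lesssim\frac{q_j}{r_j},
\qquad\|U\|_{W^{1,8}}\lesssim q_jr_j^{1/4}.
\end{equation}
To see this, note that $q_j$ is increasing. The integral of $(|y|^2+t)^{-(3+l)/2}$ over a set of
given volume is largest for a centered ball, and
$\int_0^\infty\int_{|y|<r}(|y|^2+t)^{-(3+l)/2}dy\,dt\lesssim r^{2-l}$. This gives the second bound,
and the first for $|x|\le r_j$. For $|x|>r_j$ it handles the sources at $|y|\ge|x|/2$, while the
other sources contribute $O(q_jr_j/|x|)$. The third bound is \eqref{smooth} with $a=4/3$, $b=8$.

Let $\mathcal U_j$ be the closed convex hull of all such $U$ in $C([0,1];C^1)$. Its elements satisfy
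\eqref{blob}. It is compact, because $\nabla^2U$ is bounded and $\partial_tU$ is bounded in
$L^\infty L^2$. For large $N$ and any $u_j\in\mathcal U_j$ we have
$\sum_j\|u_j\|_{L^\infty W^{1,8}}\le1/N$. We normalize the norms so that
$\|\cdot\|_{W^{1,8}}\le\|\cdot\|_{C^1}$.

The field
\[
\bar u=ce^{-2\nu t}(-\sin x_1\cos x_2,\ \cos x_1\sin x_2,\ 0)
\]
solves the heat equation, and $\nabla\bar u(0,t)=A_0$. It is a steady Euler flow at each time and an
eigenfunction of $\Delta$, so $\cQ(\bar u)=0$. By \eqref{smooth} and the heat kernel bounds, the
bilinear form of $\cQ$ is bounded from $L^\infty W^{1,8}\times L^\infty W^{1,8}$ to
$L^\infty C^{1,1/2}$. Hence, for small $c$ and large $N$,
\[
\|U\|_{L^\infty W^{1,8}}\le\frac2N\quad\Longrightarrow\quad
\|\cQ(\bar u+U)\|_{L^\infty C^{1,1/2}}\le\frac{C(c+N^{-1})}N\le\frac1N .
\]
Let $\mathcal W$ be the closed convex hull in $C([0,1];C^1)$ of these fields $\cQ(\bar u+U)$. It is
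compact as well, since their time derivatives are bounded in $L^\infty H^{-1}$.

Given $(w,u_0,u_1,\dots)\in\mathcal W\times\prod_j\mathcal U_j$, set
\[
u=\bar u+w+\sum_ju_j,\qquad A_j(t)=A_0(t)+\sum_{i<j}\nabla u_i(0,t).
\]
Since $q_j\le C_*N^{-1}T_n^2(1-t)^{-3}$, the series converges in $C([0,t'];C^1)$ for each $t'<1$,
uniformly over the product. So $u$ has a volume-preserving $C^1$ flow on $[0,1)$. Let $\psi$ and
$\varphi_j$ be the scalars transported by this flow with
\[
\psi(x,0)=x_3,\qquad\varphi_j(x,t_n)=\phi_j[A_j]\big(R^{-1}x/r_j\big),\qquad n=n(j).
\]
Here and below $R,\Phi,\zeta,f,\lambda_i$ belong to $A_j$. The gradient of $\psi$ is periodic. Define
\begin{equation}\label{Bj}
B_j=\frac{\nabla\varphi_j\times\nabla\psi}{(\kappa_0NT_n)^{1/2}\,|\zeta(t_n)|},\qquad
\sigma_j=\min\Big(1,\frac{\Theta_j}{|B_j|^2}\Big)B_j\otimes B_j .
\end{equation}
The field $B_j$ is continuous, is a curl, and obeys Cauchy's formula. It changes at most by a sign
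under each symmetry, and its support has volume less than $5r_j^3$. Therefore
\[
(w,u_0,u_1,\dots)\longmapsto\big(\cQ(u),\tilde\cS\sigma_0,\tilde\cS\sigma_1,\dots\big)
\]
maps $\mathcal W\times\prod\mathcal U_j$ into itself. It is continuous in the product topology.
Indeed, $u$ depends continuously on the argument in $L^\infty W^{1,8}$ and in $C([0,t'];C^1)$.
Hence so does $\sigma_j$, locally uniformly in $t<1$, and $\sigma_j$ is bounded. The
Schauder--Tychonoff theorem provides a fixed point, which we now fix.

\subsection{Removal of the truncation}

\begin{lemma}\label{lem:remove}
For suitable $C_*$ and all large $N$ the following holds for every $j$. If $A_j\in\cA_{n(j)}$, then
$\sigma_j=B_j\otimes B_j$, and \eqref{link} holds for $i=j$.
\end{lemma}

\begin{proof}
Write $n=n(j)$ and $\phi=\phi_j[A_j]$. Constants $C$ may depend on $K,\eps,C_*$, but not on $N$ or $j$.
For $\frac12\le|y|\le1$, let $X(t)$ be the trajectory with $X(t_n)=r_jRy$. Put
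\[
E=\nabla u(X,t)-A_j,\qquad\mathcal E=|E|+\frac{|u(X,t)-A_jX|}{|X|}.
\]

\emph{Step 1: the flow is almost linear.} Let $\theta=1/(50K)$. By \eqref{blob}, a field $u_i$
contributes $O(q_i(|X|/r_i)^\theta)$ to $\mathcal E$ if $i<j$, and $O(q_i(r_i/|X|)^\theta)$ if $i\ge j$.
For the second term of $\mathcal E$ we have integrated the gradient along the segment $[0,X]$. The
fields $\bar u$ and $w$ contribute $O(|X|+1/N)$.

We have $|(\log|X|)'|\le25K\rho_n+\mathcal E$. As long as $|\int_{t_n}^t\mathcal E|\le1$, it follows that
\begin{equation}\label{loc}
\big(|X|/r_j\big)^{\pm1}\le2e\max(2,\vt_n^{-1})^{25K}.
\end{equation}
In particular $|X|\le C_KN^{-8}$, since $j\ge3Nn$. Consequently
\[
\mathcal E\le\frac CN\Big(1+\vt_n^{-1/2}\sum_ie^{-2|i-j|/5}\omega_{n(i)}\Big).
\]
As $\vt_n\ge e^{-|m-n|}\vt_m$, we have $\int_0^1\vt_n^{-1/2}\omega_m\,dt\le2e^{|m-n|/2}$. Also
$|n(i)-n|\le1+|i-j|/3$. So the integrated series converges, with a bound independent of $j$ and $N$. By
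continuity, for large $N$, \eqref{loc} holds on all of $[0,1)$ and
\begin{equation}\label{small}
\int_0^1\mathcal E\,dt\le C/N .
\end{equation}

\emph{Step 2: the size of the field.} The covector $\xi=\nabla\psi(X(t),t)$ solves
$\xi'=-(A_j+E)^T\xi$ with $\xi(0)=e_3$. By Lemma \ref{lem:pert} and \eqref{small},
$|\xi-\zeta|\le C|\zeta|/N$. Let $\beta=(\kappa_0NT_n)^{1/2}r_jB_j(X(t),t)$. By \eqref{Bj} and
$\beta\cdot\xi=0$,
\begin{equation}\label{beta}
\beta'=(A_j+E)\beta,\qquad\beta(t_n)=Rb_\phi(y)+O(1/N),\qquad|\beta\cdot f^\perp|\le C|\beta|/N .
\end{equation}
By \eqref{frame}, the components $\beta_1=\beta\cdot f$ and $\beta_2=\beta\cdot e_2$ satisfy
\[
\Big|\beta_i'-\frac{\lambda_i'}{\lambda_i}\beta_i\Big|\le\Big(\frac{C\rho_n}N+|E|\Big)|\beta| .
\]
Integrate backwards from $t_n$ and use \eqref{growth}. For $m=\vt_n^{-K/3}|\beta|$ and $t\le t_n$ this gives
\[
m(t)\le C_Km(t_n)+C_K\int_t^{t_n}\Big(\frac{C\rho_n}N+|E|\Big)m\,ds .
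\]
By Gronwall's inequality, for large $N$,
\begin{equation}\label{decay}
|\beta(t)|\le C_K\vt_n(t)^{K/4}|\beta(t_n)|,\qquad|\beta(t_n)|\le2\|\nabla\phi\|_{L^\infty}.
\end{equation}
For $t\ge t_n$ the same bound follows from (A1) and \eqref{small}. By \eqref{loc} and \eqref{decay},
\[
|\beta|^2(1+|X|/r_j)^{1/100}\le C'\vt_n^{K/4}\le C'\vt_n^3,
\]
where $C'$ depends on $K$ and $\mathcal P$, but not on $C_*$. We fix $C_*=C'/\kappa_0$. Then
$|B_j|^2\le\Theta_j$, so the truncation is inactive.

\emph{Step 3: the induced gradient.} We have $A_{j+1}-A_j=\nabla u_j(0,\cdot)$. By Lemma
\ref{lem:real} it suffices to prove
\begin{equation}\label{last}
|N\nabla u_j(0,t)-M_\phi[A_j](t)|\le\frac\eps2\,\omega_n(t).
\end{equation}
By \eqref{blob} and \eqref{tail}, both terms are at most $C\vt_n\omega_n$. So \eqref{last} holds where
$\vt_n\le\vt_*$, for some $\vt_*>0$ independent of $N$ and $j$.

Let $\vt_n(t)\ge\vt_*$. Change variables from $x=X$ to $y$, and put $s=(t-r_j^2\varsigma)_+$. Then
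\[
NT_n\nabla u_j(0,t)=\frac1{\kappa_0}\int_0^{(t+1)/r_j^2}\!\!\int
r_j^3\,\Gamma\big(-X(s),r_j^2\varsigma\big)\big[\beta(s)\otimes\beta(s)\big]\,dy\,d\varsigma .
\]
By Lemma \ref{lem:kernel} and \eqref{decay}, the range $\varsigma>L$ contributes $O(L^{-1/2})$. For
$\varsigma\le L$ we have $t-s\le LN^{-16}T_n$. By (A1), \eqref{small} and \eqref{beta}, as $N\to\infty$,
\[
X(s)/r_j-\Phi(t)y\to0,\qquad\beta(s)-\Phi(t)b_\phi(y)\to0,
\]
uniformly in $j,t,y$ and $\varsigma\le L$. The matrices $\Phi(t)^{\pm1}$ are uniformly bounded, so the
integrand stays bounded near $\varsigma=0$. Let $N\to\infty$ and then $L\to\infty$. By the second part of
Lemma \ref{lem:kernel}, $T_n(N\nabla u_j(0,t)-M_\phi[A_j](t))\to0$ uniformly. As
$T_n\omega_n\ge\vt_*^2$, this proves \eqref{last}.
\end{proof}

\subsection{The singular solution}\label{ss:end}

We apply Proposition \ref{prop:chain} and Lemma \ref{lem:remove} alternately. By induction,
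$A_j\in\cA_{n(j)}$ and $\sigma_j=B_j\otimes B_j$ for all $j$.

The supports of the $B_j$ are disjoint. They move with the same flow, so it suffices to check this at
one time for each pair $j<i$. At time $t_{n(i)}$, the field $B_i$ is supported in $|x|\le r_i$. By
\eqref{loc}, $B_j$ is then supported in $|x|\ge r_j/(2e\,2^{25K})>r_{j+1}$. Hence $B=\sum_jB_j$ satisfies
$B\otimes B=\sum_j\sigma_j$.

For $t\le t'<1$, the bound $|B_j|^2\le\Theta_j$ gives
\[
\|B_j(t)\|_{L^p}\le C(t')\,T_n\,r_j^{3/p-1}\le C(t',N)\,e^{-n}e^{60KN(n+1)(1-3/p)}.
\]
Choose $p\in(3,6]$ with $60KN(1-3/p)<1$, and $q$ as in \eqref{pq}. Then the series for $B$ converges in
$L^\infty(0,t';L^p)$. The field $B$ is divergence free, has zero mean, and obeys Cauchy's formula. By
\eqref{loc} the supports of $B_j(0)$ shrink to the origin, so $B^{in}=B(0)$ is continuous elsewhere.

By construction $u=\bar u+\cQ(u)+\tilde\cS(B\otimes B)$, which is \eqref{mild} with $u^{in}=u(0)$. By
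\eqref{smooth}, the last term lies in $C([0,t'];W^{2,q})$. Thus $u$ is bounded in $C^{1,\gamma}$ on
$[0,t']$ for some $\gamma>0$. Since $\nabla^2e^{\nu t\Delta}$ maps $C^\gamma$ to $L^\infty$ with norm
$O(t^{-1+\gamma/2})$, also $\cQ(u)\in C([0,t'];W^{2,q})$. So $(u,B)$ is the regular solution on $[0,1)$.

By (A3), $|A_j(t)|\ge c_1\rho_{n(j)}(t)/2$. Letting $j\to\infty$ we obtain, for large $N$,
\[
|\nabla u(0,t)|\ge\frac{c_1}{2(1-t)}-\frac1N\ge\frac{c_1}{4(1-t)} .
\]
Finally, let $t\in[t_n,t_{n+1}]$ and $n(j)=n$. By \eqref{beta} and Lemma \ref{lem:real},
$\|B_j(t_n)\|_{L^3}\gtrsim(NT_n)^{-1/2}$. By (A1) and \eqref{small}, this norm changes by at most a factor
$C_K$ after $t_n$. Hence $\|B(t)\|_{L^3}\ge c_*(1-t)^{-1/2}$. This proves Theorem \ref{thm:blow}.\qed

\section{Discussion}

Global existence and uniqueness of strong solutions, proved in \cite{LT} for $\LL=-\Delta$, persist down
to $\LL=\Lambda/\log^2(e+\Lambda)$. So do existence and instantaneous regularization for data of finite
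energy, although for such data we do not claim uniqueness. At $\eta=0$ global well-posedness fails, in a
class where the problem is locally well-posed and the velocity is continuously differentiable.

Two questions remain open. The first is global regularity for arbitrarily large data when
$\LL=\Lambda^\gamma$ with a fixed $\gamma\in(0,1)$. The second is blow-up for $\eta=0$ from smooth, or merely
bounded, magnetic fields. Our construction spends $3N$ scales on each fixed gain in field strength, and
this is what keeps $p$ close to $3$. Bounded data would require a gain at least as large as the ratio of
the scales.

\end{document}
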